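\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\epsilon}

\title{A Simple $1.5$-Approximation for\\ Unsplittable Capacitated Vehicle Routing on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the unsplittable capacitated vehicle routing problem (UCVRP) on trees is an edge-weighted rooted tree in which some vertices, the terminals, have demands in $(0,1]$. The terminals are to be divided among tours from the root, each carrying a demand of at most 1, so that the total length is as small as possible.

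Mathieu and Zhou [ICALP 2023; Mathematical Programming, 2025] obtained a polynomial time $(1.5+\eps)$-approximation for every $\eps>0$, through a multi-level decomposition of the tree combined with the machinery of their approximation scheme for equal demands.

We give a short, self-contained proof of their theorem, which also removes the $\eps$: the problem has a polynomial time $1.5$-approximation. A smaller ratio would imply $\mathrm{P}=\mathrm{NP}$. The algorithm solves a coarse relaxation by dynamic programming, cuts each overloaded tour in two, and pairs up the smaller parts. The analysis is a count of the tours on each edge.
\end{abstract}

\section{Introduction}

The \emph{unsplittable capacitated vehicle routing problem (UCVRP)} on \emph{trees} asks how to deliver indivisible orders over a tree network. Vehicles of \emph{capacity} 1 leave from the root of the tree, the \emph{depot}, and return to it. Certain vertices, the \emph{terminals}, have a \emph{demand} in $(0,1]$, which must be delivered by one vehicle in one tour. The objective is the total length of the tours.

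When all demands are \emph{equal}, the problem is well understood. The ratios $1.5$ of Hamaguchi and Katoh~\cite{HK98}, $1.35078$ of Asano, Katoh, and Kawashima~\cite{AKK01}, and $4/3$ of Becker~\cite{Bec18} were followed by three approximation schemes: a bicriteria one by Becker and Paul~\cite{BP19}, a quasi-polynomial one by Jayaprakash and Salavatipour~\cite{JS22}, and a polynomial one by Mathieu and Zhou~\cite{MZ23}.

With \emph{arbitrary} demands, the problem contains bin packing, and achieving a ratio below $1.5$ is NP-hard~\cite{GW81}. Labb\'e, Laporte, and Mercure~\cite{LLM91} gave a 2-approximation. Three decades later, Mathieu and Zhou~\cite{MZ25} reached $1.5+\eps$ for every $\eps>0$. To our knowledge, theirs is the only previous proof of that bound. We prove the following stronger statement by an elementary argument.

\begin{theorem}\label{thm:main}
The unsplittable capacitated vehicle routing problem on trees admits a deterministic polynomial time $1.5$-approximation algorithm.
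\end{theorem}

Theorem~\ref{thm:main} implies the theorem of~\cite{MZ25} for all $\eps>0$ at once. The only outside result in its proof is the max-flow min-cut theorem. The exponent of the running time is an absolute constant; it is large, and we have not tried to reduce it.

\subsection{Related Work}

\paragraph{The proof of Mathieu and Zhou.}
The proof in~\cite{MZ25} turns an optimal solution into a structured one that a dynamic program can find. It reduces to instances with bounded distances, decomposes the tree into components, blocks, clusters, and cells, simplifies the solution in each component, reduces the height of the tree, and rounds the demands of subtours adaptively. Several of these steps rest on~\cite{MZ23,JS22}. None of them is needed here. We do keep the principle behind their factor $1.5$: an additional tour on an edge is paid for by two tours already there.

\paragraph{Bicriteria algorithms.}
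Becker and Paul~\cite{BP19} allow the capacity to be slightly exceeded. Two of our ingredients appear in their work: giving each small branch of the tree to a single vehicle, and a dynamic program that counts the tours of each rounded load. To round fractional assignments we use the forest argument of Lenstra, Shmoys, and Tardos~\cite{LST90}, which plays the role of the Assignment Lemma in~\cite{BP19,MZ25}. What we believe to be new is the notion of a \emph{trunk}, and its use in removing the excess load (Section~\ref{sec:repair}).

\paragraph{UCVRP on paths and on general metrics.}
On paths, the problem is that of scheduling a batch machine with jobs of different sizes~\cite{Uzs94}. Before~\cite{MZ25}, the best ratio there was $1.6$~\cite{WL20}; Theorem~\ref{thm:main} gives $1.5$. On general metrics, the ratio $3.5$ of Altinkemer and Gavish~\cite{AG87} was lowered in a series of papers including~\cite{BTV23,FMRS22}, and a recent preprint of Wang~\cite{Wan26} obtains $2.5$.

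\section{Overview of Techniques}

We first compute a cheap solution that may exceed the capacity, and then repair it. The repair tolerates loads up to $5/4$, so the first phase can work at a fixed, coarse precision.

\subsection{A Relaxation (Sections~\ref{sec:plans}, \ref{sec:loading}, and \ref{sec:DP})}

We replace the demands by identical \emph{tokens}, each worth $1/64$, and look for \emph{routes} that collect at most 64 tokens each. One application of Hall's condition shows that the optimal tours can collect the tokens. A second one shows that any routes collecting the tokens can carry the true demands with loads of at most $5/4$.

Tokens alone are not enough. If two terminals of demand $0.501$ sit at the end of a long edge, then one route collects all tokens, and any repair doubles its cost. So we record one more feature of a feasible tour: the subtrees in which it serves more than half of its capacity are nested, and their roots form a path. We let each route choose such a path, its \emph{trunk}. The route has an \emph{allowance} of $1$ at the vertices of its trunk and of $1/2$ at its other vertices. We require that the allowances at a vertex add up to at least the true demand below it. A collection of routes meeting these requirements is a \emph{plan}. A cheapest plan is found by dynamic programming, and costs no more than the optimum.

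\subsection{Repairing the Overloaded Routes (Section~\ref{sec:repair})}

Once loaded, a route may exceed its allowance at some vertices. However, of the $m$ routes through a vertex, \emph{at most $m-1$ do so}, because the allowances cover the demand.

We cut each overloaded route into a feasible tour and a part of demand at most $1/2$. The cut is placed so that the two parts meet only at vertices where the route exceeds its allowance. The small parts are then paired from the bottom up. Thus an edge used by $m$ routes ends up with at most $m+\lceil (m-1)/2\rceil\le 1.5\,m$ tours.

\section{Preliminaries}

Let $T$ be the input tree, with depot $r$, non-negative edge weights, and demands in $(0,1]$. All numbers are rational. We may assume that the terminals are exactly the leaves and that each vertex has at most two children: move each terminal to a new leaf attached by an edge of weight 0, delete the subtrees without terminals, and expand vertices of high degree using edges of weight 0. Let $n$ be the resulting number of vertices. For $v\ne r$, let $w(v)$ be the weight of the edge from $v$ to its parent, and let $w(r)=0$.

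A vertex is \emph{below} $v$ if it is in the subtree rooted at $v$; in particular, $v$ is below itself and is its own ancestor. Let $D(v)>0$ be the total demand below $v$. We assume $D(r)>1$, as otherwise a single tour is optimal.

We identify a tour with the set of terminals that it serves. A \emph{solution} $S$ is then a partition of the terminals into tours of demand at most 1. A shortest closed walk from $r$ through a set of terminals uses twice each edge that has one of them below it, and uses no other edge. Hence
\[
\cost(S)=2\sum_{v} w(v)\, m_S(v),
\]
where $m_S(v)$ is the number of tours of $S$ that serve a terminal below $v$. Let $\OPT$ be an optimal solution and $\opt$ its cost.

We use the max-flow min-cut theorem in the following standard form (see, e.g.,~\cite{Sch03}).

\begin{fact}[Hall's condition]\label{fact:hall}
Consider a bipartite graph between objects, which have positive sizes, and routes. Let $C>0$. Suppose that each set $I$ of objects has total size at most $C\cdot|N(I)|$, where $N(I)$ is the set of routes adjacent to $I$. Then one can compute in polynomial time non-negative values on the edges whose sum at each object is its size, and whose sum at each route is at most $C$. If $C$ and the sizes are integers, then the values can be taken to be integers.
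\end{fact}

\section{Plans}\label{sec:plans}

In this section, we define the relaxation and show that it is a lower bound on $\opt$.

A vertex $v$ is \emph{heavy} if $D(v)>1/8$, and \emph{light} otherwise. The heavy vertices form a subtree $H$ containing $r$. A heavy terminal is called \emph{big}.

For a heavy vertex $v$, let $t(v)=\lfloor 64\,D(v)\rfloor$. Since $t(v)\ge 8$, we have $t(v)+1\le\frac98\,t(v)$, so
\begin{equation}\label{eq:tokens}
t(v)\;\le\; 64\,D(v)\;\le\;\tfrac98\, t(v).
\end{equation}
At each heavy vertex $v$ we place $t(v)-\sum_u t(u)$ \emph{tokens}, where $u$ ranges over the heavy children of $v$. This number is non-negative because $\lfloor x+y\rfloor\ge\lfloor x\rfloor+\lfloor y\rfloor$. There are then exactly $t(v)$ tokens below each heavy vertex $v$.

\begin{definition}[routes]
A \emph{route} is a subtree $R$ of $H$ containing $r$, together with a \emph{trunk}, which is either empty or a path in $R$ going down from $r$. The \emph{allowance} $a_R(v)$ of $R$ at a heavy vertex $v$ is $1$ if $v$ is on the trunk, $1/2$ if $v$ is any other vertex of $R$, and $0$ if $v\notin R$.
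\end{definition}

\begin{definition}[plans]\label{def:plan}
A \emph{plan} is a multiset $P$ of at most $n$ routes with the following properties:
\begin{enumerate}
\item Each big terminal belongs to exactly one route;
\item $\sum_{R\in P}a_R(v)\ge D(v)$ for each heavy vertex $v$;
\item Each token can be given to a route containing its vertex, so that no route holds more than 64 tokens.
\end{enumerate}
Let $m_P(v)$ be the number of routes containing $v$ if $v$ is heavy, and let $m_P(v)=1$ if $v$ is light. The \emph{cost} of the plan is $\cost(P)=2\sum_v w(v)\,m_P(v)$.
\end{definition}

\begin{lemma}\label{lem:lower}
There is a plan of cost at most $\opt$.
\end{lemma}

\begin{proof}
For each tour $X$ of $\OPT$, we form a route $R$ from the heavy vertices below which $X$ serves a terminal. Its trunk consists of the vertices below which $X$ serves a demand greater than $1/2$. These vertices belong to $R$, are closed under taking ancestors, and include no two siblings, so they do form a trunk. Let $P$ consist of these routes, of which there are at most $n$. We have $m_P(v)=m_{\OPT}(v)$ for heavy $v$, and $m_P(v)=1\le m_{\OPT}(v)$ for light $v$. Hence $\cost(P)\le\opt$.

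Property~1 holds since each terminal is served by one tour. Below a heavy vertex $v$, the tour $X$ serves a demand of at most $a_R(v)$. Summing over the tours gives Property~2.

For Property~3, give each token size 1 and make it adjacent to the routes containing its vertex. Let $I$ be a set of tokens, and let $v_1,\dots,v_k$ be the topmost vertices at which $I$ has a token. Their subtrees are disjoint and contain all of $I$. Every tour serving a terminal below some $v_i$ has its route in $N(I)$, and there are at least $\sum_i D(v_i)$ such tours. By~\eqref{eq:tokens},
\[
|I|\le\sum_i t(v_i)\le 64\sum_i D(v_i)\le 64\,|N(I)|.
\]
Property~3 now follows from the integral case of Fact~\ref{fact:hall}.
\end{proof}

\section{Loading the Routes}\label{sec:loading}

In this section, we distribute the terminals among the routes of a plan.

We first partition the terminals into \emph{items}. Each big terminal is an item. For each light vertex with a heavy parent, the terminals below that light vertex form an item, whose demand is at most $1/8$. All terminals of an item have the same lowest heavy ancestor, which we call the \emph{anchor} of the item.

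\begin{lemma}[Loading Lemma]\label{lem:loading}
Given a plan, one can assign in polynomial time each item to a route containing its anchor, so that each route receives a demand of at most $5/4$.
\end{lemma}

\begin{proof}
Let the size of an item be its demand, and make the item adjacent to the routes containing its anchor. Let $I$ be a set of items, and let $v_1,\dots,v_k$ be their topmost anchors. The subtrees of the $v_i$ are disjoint and contain all terminals of $I$. In Property~3, each token below $v_i$ is held by a route containing $v_i$, hence by a route in $N(I)$. By~\eqref{eq:tokens}, the total size of $I$ is therefore at most
\[
\sum_i D(v_i)\le \frac98\cdot\frac1{64}\sum_i t(v_i)\le\frac98\,|N(I)|.
\]
So Fact~\ref{fact:hall} gives a fractional assignment in which each route receives at most $9/8$.

We round this assignment as in~\cite{LST90}. While the edges of positive value contain a cycle, alternately raise and lower the values along that cycle by a common amount until one of them is 0. This preserves the sum at every item and every route. When no cycle is left, root each tree of the resulting forest at a route. Assign each item that has no child to its parent, which already carries all of it. Assign each other item to one of its children. An item of the second kind has at least two neighbors, so by Property~1 it is not a big terminal, and its demand is at most $1/8$. A route has at most one parent, so it receives at most one such item. Its total demand is thus at most $9/8+1/8=5/4$.
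\end{proof}

\section{Repairing the Overloaded Routes}\label{sec:repair}

In this section, we prove the Repair Theorem, which is the heart of the argument.

\begin{theorem}[Repair Theorem]\label{thm:repair}
Given a plan $P$, one can compute in polynomial time a solution $S$ such that $m_S(v)\le 1.5\, m_P(v)$ for every vertex $v$. In particular, $\cost(S)\le1.5\cdot\cost(P)$.
\end{theorem}

We assign the items to the routes by Lemma~\ref{lem:loading}. For a route $R$ and a vertex $v$, the \emph{load} $\ell_R(v)$ is the total demand of the terminals below $v$ that are assigned to $R$. Thus $\ell_R(r)\le 5/4$ and $\sum_{R\in P}\ell_R(v)=D(v)$. If $v$ is heavy and $v\notin R$, then $\ell_R(v)=0$, since an item with a terminal below $v$ has its anchor below $v$.

\subsection{Where to Cut}

We say that a route $R$ is \emph{in excess} at a vertex $v$ if $v$ is heavy and $\ell_R(v)>a_R(v)$. This can happen only if $v\in R$.

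\begin{lemma}\label{lem:excess}
At each heavy vertex $v$, at most $m_P(v)-1$ routes are in excess.
\end{lemma}

\begin{proof}
By Property~2, at least one route contains $v$. If all routes containing $v$ were in excess at $v$, then we would have $D(v)=\sum_R\ell_R(v)>\sum_R a_R(v)\ge D(v)$.
\end{proof}

\begin{lemma}[Cutting Lemma]\label{lem:cut}
Let $R$ be a route with $\ell_R(r)>1$. One can find in polynomial time a vertex $v$ and a child $c$ of $v$ such that:
\begin{enumerate}
\item $R$ is in excess at every ancestor of $v$;
\item $\ell_R(c)\in[\frac14,\frac12]\cup[\frac34,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The route $R$ is in excess at $r$. Starting from $r$, move to a child at which $R$ is in excess for as long as there is one, and let $v$ be the last vertex reached. The first claim holds. By Property~1 and Lemma~\ref{lem:excess}, no route is in excess at a big terminal, so $v$ is not a leaf.

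Each child of $v$ is either light, or heavy with $R$ not in excess at it. In both cases, the load of $R$ at that child is at most $1$, and is at most $1/2$ unless the child is on the trunk of $R$. Let $x\ge y$ be the loads of $R$ at the two children, with $y=0$ if $v$ has only one child. We have $x+y=\ell_R(v)>a_R(v)\ge1/2$.

\emph{Case 1: $x\le 1/2$.} Then $x\in(\frac14,\frac12]$.

\emph{Case 2: $x>1/2$.} Then the child of load $x$ is on the trunk. So $v$ is on the trunk, and the other child, if any, is not. Hence $x\le 1$, $y\le 1/2$, and $x+y>1$. It follows that $y\in[\frac14,\frac12]$ or $x\in(\frac34,1]$.

In each case, some child $c$ satisfies the second claim.
\end{proof}

\subsection{Construction of $S$}

\paragraph{Step 1: Cutting.}
For each route $R$ with $0<\ell_R(r)\le1$, the terminals assigned to $R$ form a tour of $S$. For each route $R$ with $\ell_R(r)>1$, take $v$ and $c$ from Lemma~\ref{lem:cut}, and call $v$ the \emph{cut vertex} of $R$. Divide the terminals assigned to $R$ into two parts: those below $c$, and the rest.
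\begin{itemize}
\item If $\ell_R(c)\in[\frac14,\frac12]$, then the first part has demand at most $\frac12$, and the second at most $\frac54-\frac14=1$.
\item If $\ell_R(c)\in[\frac34,1]$, then the first part has demand at most $1$, and the second at most $\frac54-\frac34=\frac12$.
\end{itemize}
So one part has demand at most $1/2$, and we call it the \emph{half} of $R$. The other part has demand at most 1, and it becomes a tour of $S$. No item is divided, because $D(c)\ge1/4$ makes $c$ heavy.

\paragraph{Step 2: Pairing.}
Place each half at the cut vertex of its route, and process the vertices from the bottom up. At each vertex, pair the halves that are present until at most one is left, and pass that one to the parent. The union of each pair becomes a tour of $S$, and so does the half left at $r$, if there is one.

\medskip
Every terminal is in exactly one tour and every tour has demand at most 1, so $S$ is a solution. Both steps take polynomial time.

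\subsection{Analysis on the Cost of $S$}

Let $u$ be any vertex. If $u$ is light, then the terminals below $u$ belong to one item, hence to one tour. So $m_S(u)=1=m_P(u)$.

Now let $u$ be heavy, let $m=m_P(u)$, and let $s$ be the number of routes whose cut vertex is below $u$. By Lemma~\ref{lem:cut}, these $s$ routes are in excess at $u$. So they contain $u$, and $s\le m-1$ by Lemma~\ref{lem:excess}. In Step~2, all but at most one of their halves are paired with each other. Hence the terminals of these routes lie in at most $s+\lceil s/2\rceil$ tours.

Consider one of the other $m-s$ routes containing $u$. If it is cut in Step~1, then $u$ is not a proper ancestor of the corresponding vertex $c$, so the subtree of $u$ is either contained in that of $c$ or disjoint from it. Thus, whether the route is cut or not, its terminals below $u$ lie in a single tour. Routes not containing $u$ have no terminal below $u$. Altogether,
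\[
m_S(u)\le s+\Big\lceil \frac s2\Big\rceil+(m-s)\le m+\Big\lceil\frac{m-1}2\Big\rceil= m+\Big\lfloor\frac m2\Big\rfloor\le 1.5\,m.
\]
This proves the Repair Theorem.

\section{Dynamic Program}\label{sec:DP}

It remains to compute a good plan.

\begin{theorem}\label{thm:DP}
A plan of minimum cost can be computed in polynomial time.
\end{theorem}

By Lemma~\ref{lem:lower}, that plan costs at most $\opt$, and the Repair Theorem turns it into a solution of cost at most $1.5\cdot\opt$. So Theorem~\ref{thm:DP} implies Theorem~\ref{thm:main}. We now prove Theorem~\ref{thm:DP}. The light vertices contribute the same amount to the cost of every plan, and we ignore them.

\paragraph{Configurations.}
Let $v$ be a heavy vertex. A \emph{partial plan at $v$} is defined as in Definition~\ref{def:plan} for the subtree of $H$ rooted at $v$, with $v$ in the role of $r$, and comes with a distribution of the tokens as in Property~3. Its cost is $2\sum_u w(u)\,m_P(u)$, where $u$ ranges over the heavy vertices below $v$.

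The \emph{type} of a route in a partial plan consists of the number of tokens it holds, which is in $\{0,\dots,64\}$, and a \emph{trunk bit}, which is 1 if its trunk is non-empty. The \emph{configuration} of a partial plan is the multiset of the types of its routes. Let $g(v,A)$ be the minimum cost of a partial plan at $v$ with configuration $A$, or $\infty$ if there is none. We seek $\min_A g(r,A)$.

\paragraph{Recurrence.}
A route rooted at $v$ is obtained by joining at $v$ at most one route from each heavy child of $v$. Its \emph{pattern} records:
\begin{itemize}
\item for each heavy child, the type of the route taken from that child, or that none is taken;
\item the number $j$ of tokens that it takes at $v$ itself, and its own trunk bit $b$.
\end{itemize}
A pattern is \emph{valid} if it has at most 64 tokens in total, and the trunk bits of the routes taken from the children sum to at most $b$. A valid pattern determines the type of the joined route. So a multiset $M$ of at most $n$ valid patterns determines a configuration $A(M)$ at $v$ and a configuration $A_u(M)$ at each heavy child $u$. We call $M$ \emph{admissible} if:
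\begin{enumerate}
\item $|M|=1$ in case $v$ is a big terminal;
\item the allowances $(1+b)/2$ of its patterns sum to at least $D(v)$;
\item the values $j$ of its patterns sum to the number of tokens placed at $v$.
\end{enumerate}
Then
\[
g(v,A)=\min_{\substack{M\text{ admissible}\\ A(M)=A}}\Big(2\,w(v)\,|M|+\sum_{u\text{ heavy child of }v}g\big(u,A_u(M)\big)\Big).
\]
Indeed, a partial plan at $v$ restricts to a partial plan at each heavy child, and the patterns of its routes form an admissible multiset. Conversely, take an admissible $M$ and, at each heavy child $u$, a partial plan with configuration $A_u(M)$. Hand out the routes of these partial plans to the patterns according to their types, using each route exactly once, and join them at $v$. By validity, each joined route has a well-defined trunk and at most 64 tokens. Admissibility gives the three properties of Definition~\ref{def:plan} at $v$, and at the vertices strictly below $v$ they are inherited. In both directions, the costs differ by the term $2\,w(v)\,|M|$.

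\paragraph{Running time.}
The numbers of types and of valid patterns are absolute constants. Hence there are $n^{O(1)}$ configurations and $n^{O(1)}$ multisets $M$ at each vertex. We fill in the table from the bottom up and recover an optimal plan by backtracking, in polynomial time.

This proves Theorem~\ref{thm:DP}, and with it Theorem~\ref{thm:main}.

\begin{thebibliography}{FMRS22}

\bibitem[AG87]{AG87}
K.~Altinkemer and B.~Gavish.
Heuristics for unequal weight delivery problems with a fixed error guarantee.
\emph{Operations Research Letters}, 6(4):149--158, 1987.

\bibitem[AKK01]{AKK01}
T.~Asano, N.~Katoh, and K.~Kawashima.
A new approximation algorithm for the capacitated vehicle routing problem on a tree.
\emph{Journal of Combinatorial Optimization}, 5:213--231, 2001.

\bibitem[Bec18]{Bec18}
A.~Becker.
A tight 4/3 approximation for capacitated vehicle routing in trees.
In \emph{APPROX/RANDOM}, 2018. arXiv:1804.08791.

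\bibitem[BP19]{BP19}
A.~Becker and A.~Paul.
A framework for vehicle routing approximation schemes in trees.
In \emph{WADS}, 2019. arXiv:1807.04308.

\bibitem[BTV23]{BTV23}
J.~Blauth, V.~Traub, and J.~Vygen.
Improving the approximation ratio for capacitated vehicle routing.
\emph{Mathematical Programming}, 197, 2023.

\bibitem[FMRS22]{FMRS22}
Z.~Friggstad, R.~Mousavi, M.~Rahgoshay, and M.~R. Salavatipour.
Improved approximations for CVRP with unsplittable demands.
In \emph{IPCO}, 2022. arXiv:2111.08138.

\bibitem[GW81]{GW81}
B.~L. Golden and R.~T. Wong.
Capacitated arc routing problems.
\emph{Networks}, 11(3):305--315, 1981.

\bibitem[HK98]{HK98}
S.~Hamaguchi and N.~Katoh.
A capacitated vehicle routing problem on a tree.
In \emph{ISAAC}, 1998.

\bibitem[JS22]{JS22}
A.~Jayaprakash and M.~R. Salavatipour.
Approximation schemes for capacitated vehicle routing on graphs of bounded treewidth, bounded doubling, or highway dimension.
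In \emph{SODA}, 2022. arXiv:2106.15034.

\bibitem[LLM91]{LLM91}
M.~Labb\'e, G.~Laporte, and H.~Mercure.
Capacitated vehicle routing on trees.
\emph{Operations Research}, 39(4):616--622, 1991.

\bibitem[LST90]{LST90}
J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos.
Approximation algorithms for scheduling unrelated parallel machines.
\emph{Mathematical Programming}, 46:259--271, 1990.

\bibitem[MZ23]{MZ23}
C.~Mathieu and H.~Zhou.
A PTAS for capacitated vehicle routing on trees.
\emph{ACM Transactions on Algorithms}, 19, 2023. arXiv:2111.03735.

\bibitem[MZ25]{MZ25}
C.~Mathieu and H.~Zhou.
A tight $(1.5+\eps)$-approximation for unsplittable capacitated vehicle routing on trees.
\emph{Mathematical Programming}, 212:115--146, 2025. Preliminary version in ICALP 2023. arXiv:2202.05691.

\bibitem[Sch03]{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

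\bibitem[Uzs94]{Uzs94}
R.~Uzsoy.
Scheduling a single batch processing machine with non-identical job sizes.
\emph{International Journal of Production Research}, 32(7), 1994.

\bibitem[Wan26]{Wan26}
Z.~Wang.
Improved approximation for unsplittable capacitated vehicle routing using quota trees.
arXiv:2610.28501, 2026.

\bibitem[WL20]{WL20}
Y.~Wu and X.~Lu.
Capacitated vehicle routing problem on line with unsplittable demands.
\emph{Journal of Combinatorial Optimization}, 2020.

\end{thebibliography}

\end{document}
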